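# Lower Bounds on the Dilation of Interval Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-interval routing scheme numbers the vertices of a graph so that the destinations sent over any outgoing edge form at most $k$ intervals. Its dilation is the length of its longest route. On a graph of diameter $D$, routing along a breadth-first search tree gives dilation at most $2D$ with $k=1$.

For $k=1$, this is known to be optimal up to an additive constant. For $k\ge 2$, the best lower bound has been $3D/2-O(1)$ since the 1990s. We close this gap: for all $k$ and $D\ge 6$, some graph of diameter $D$ on $O_D(k^{O(\log D)})$ vertices forces dilation at least $2D-8$. Together with an upper bound of Tse and Lau, this shows that $n^{\Theta(1/\log(1/\varepsilon))}$ intervals are necessary and sufficient for dilation $\lceil(2-\varepsilon)D\rceil$ on $n$-vertex graphs.

The proof combines a counting argument for polynomials with a graph whose vertices record a short, fading history of the packet.

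## 1 Introduction

Let $G$ be a connected, undirected, unweighted graph on $n$ vertices. A *$k$-interval routing scheme* ($k$-IRS) identifies the vertices of $G$ with $\mathbb Z_n$ and assigns a set $I(v,e)\subseteq \mathbb Z_n$ to each vertex $v$ and each edge $e$ incident to $v$, such that

- each $I(v,e)$ is a union of at most $k$ cyclic intervals;
- the sets at $v$ are disjoint and cover all vertices other than $v$; and
- a packet for $t$, which leaves each vertex $v\ne t$ along the edge $e$ with $t\in I(v,e)$, reaches $t$ from every source.

The *dilation* of the scheme is the length of its longest route. One wants $k$ to be small and the dilation to be close to the diameter $D$.

Interval routing was introduced by Santoro and Khatib [SK85] and van Leeuwen and Tan [vLT87]. It is one of the oldest forms of compact routing, and it was implemented in the INMOS C104 routing chip. Its efficiency has been studied for shortest paths [GG98], for bounded stretch [EGP03], and for bounded dilation [Ruž88, TL95, TL97, KRŠ00, Gav00b, TL04]. See [Gav00a] for a survey.

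Every graph has a 1-IRS of dilation at most $2D$, which ignores all edges outside a breadth-first search tree. Following Ružička [Ruž88], Tse and Lau [TL97] proved an almost matching lower bound of $2D-3$ for $k=1$.

Much less is known once a second interval is allowed. To our knowledge, the strongest lower bound for any $k\ge2$ is $3D/2-O(1)$. It is due to Královič, Ružička, and Štefankovič [KRŠ00], and Gavoille [Gav00b] extended it to $k$ of order $n/\log n$ for fixed $D$. On the other side, $O(\sqrt{n\log n})$ intervals give dilation $\lceil 3D/2\rceil$ [KRŠ00]. For each fixed $j$, Tse and Lau [TL04] obtained dilation $\lceil(2-3^{-j})D\rceil$ with $O(n^{1/(j+1)})$ intervals. These results leave two questions open.

- Can two intervals, or a constant or polylogarithmic number of them, guarantee dilation $(2-\varepsilon)D$ for some fixed $\varepsilon>0$?
- How many intervals does dilation $(2-\varepsilon)D$ require?

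### 1.1 Our result

The answer to the first question is no. Throughout, logarithms are in base 2.

**Theorem 1.** *For every integer $D\ge 6$ there is a constant $C_D$ with the following property. For every $k\ge1$ and every $n\ge C_D\,k^{500\log D}$, there is an $n$-vertex graph of diameter $D$ on which every $k$-IRS has dilation at least $2D-8$.*

Thus, for fixed $D$ and $k=n^{o(1)}$, the breadth-first search tree is worst-case optimal up to an additive constant.

The exponent in Theorem 1 is only logarithmic in $D$, and this answers the second question up to a constant factor in the exponent. Let $\kappa(n,\varepsilon)$ be the least $k$ such that every connected $n$-vertex graph has a $k$-IRS of dilation at most $\lceil(2-\varepsilon)D\rceil$, where $D$ is its diameter.

**Theorem 2.** *For every fixed $0<\varepsilon\le 1/2$ and all sufficiently large $n$,*
$$\kappa(n,\varepsilon)=n^{\Theta(1/\log(1/\varepsilon))},$$
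*where the implied constants are absolute.*

The new part of Theorem 2 is the lower bound, since the upper bound follows from [TL04]. We have not optimized the constants.

Some ingredients of the proof have precedents. Counting interval endpoints at a few designated routers is a standard method in this area [GG98, Gav00b]. We combine it with the elementary list-recovery bound for Reed–Solomon codes. Our vertices are short lists that change gradually along edges, and in this respect they resemble the configuration graphs used to prove hardness of approximating the diameter [Li21, DLV21]. The proofs below do not rely on results from these papers.

## 2 Technical Overview

We describe the construction informally. The aim is a graph of diameter about $h$ in which some packet travels about $2h$ steps.

### The barrier at $3D/2$: one wrong turn

A simple way to force a long route is to give a router two long links and make it choose the wrong one. The loss is the length of a link. Several routers are needed, because the numbering can be tailored to any single one. But if their links are longer than $D/2$, two routers are more than $D$ apart. To lose almost $D$, a packet has to keep paying for an early mistake, although every vertex it visits has a path of length at most $D$ to its destination.

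### Forcing a mistake: gates

Name the destinations by low-degree polynomials $c$ over a finite field. Source $i$ has one exit for each field element, and the correct exit for $c$ is $c(i)$. If there are few such routers, which we call *gates*, then their intervals cut $\mathbb Z_n$ into few arcs. All destinations in an arc receive the same exits. A few correct values determine a polynomial, so most destinations receive a wrong exit from many sources.

### Remembering the mistake: keys and stamps

A vertex is a list of nearby sources and clusters of destinations. Each has a *height* between $1$ and $h$, which changes by at most one per step. A packet starts with its source at height $h$, and must raise its target cluster to height $h$. The source stays on the list for $h$ steps and carries a *key*, which records the exit taken at its gate.

We cannot forbid clusters that do not match the key, as the diameter would become too large. Instead, such a cluster receives a *stamp* with a clock. The stamp prevents the cluster from rising above height $h/2$ until about time $3h/2$. This gives the desired total of $2h$.

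To keep the diameter small, a stamp can be validated at a second family of gates, placed at the midpoints of short paths. Only two list entries survive at a midpoint, so there are few of these gates. We can therefore apply the counting argument again, to a second polynomial that names the destination within its cluster.

### The size of the graph: why $\log D$ entries suffice

To move between two vertices, we lower the entries of one while raising those of the other. At distance $\tau\le h/2$ from an endpoint, all its entries of height at most $\tau$ have disappeared. At most one new entry has appeared, and its height is at most $\tau$. It is therefore enough to allow lists whose heights decrease geometrically, and these have length $O(\log h)$. With more care the same holds for the stamps, which gives $k^{O(\log h)}$ vertices up to a factor depending on $h$.

## 3 Preliminaries: Thin Multisets and Gates

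Fix an even integer $h\ge4$, and write $H(\theta)=1+\log(h/\theta)$ for $0<\theta\le h$.

**Definition (Thin multiset).** A finite multiset of integers is *thin* if, for every $j$, its $j$-th largest positive member (if it exists) is at most $2^{1-j}h$.

Deleting or decreasing members preserves thinness. A thin multiset has at most $H(\theta)$ members larger than $\theta$. We write $A-\tau$ for the result of subtracting $\tau$ from every member of $A$. Unions of multisets are taken with multiplicity.

**Lemma 3.** *If $A$ and $B$ are thin and $\tau\in\{0,\dots,h\}$, then $(A-\tau)\cup(B-(h-\tau))$ is thin.*

*Proof.* By symmetry, assume $\tau\le h/2$. Then $B$ contributes at most one positive member, and that member is at most $\tau$. Let $a_1\ge a_2\ge\cdots$ be the members of $A$, and let $\gamma>0$ be the $j$-th largest member of the union. The case $j=1$ is clear, so let $j\ge2$.

If $\gamma>\tau$, the $j$ largest members all come from $A$, so $\gamma\le a_j\le 2^{1-j}h$. If $\gamma\le\tau$, at least $j-1$ of them come from $A$, so $2\gamma\le\gamma+\tau\le a_{j-1}\le 2^{2-j}h$. ∎

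Let $\mathbb F$ be a prime field with more than $q$ elements. We regard $[q]=\{1,\dots,q\}$ as a subset of $\mathbb F$.

**Definition (Gate system).** An *$(N,\Delta,w)$-gate system* over $\mathbb F$ in a graph consists of at most $N$ vertices, called *gates*. Each gate has at most $\Delta$ designated incident edges, called its *exits*. Each exit is assigned at most $w$ pairs in $[q]\times\mathbb F$, which it is said to *open*.

Given a $k$-IRS and a vertex $t$, let $O(t)$ be the set of pairs opened by those exits $e$ of gates $g$ for which $t\in I(g,e)$.

**Lemma 4 (Gate Lemma).** *Let $N,\Delta,w,r$ be positive integers with $2kN\Delta(Nw)^r<|\mathbb F|^r$. For every $(N,\Delta,w)$-gate system and every $k$-IRS, there is a polynomial $f$ over $\mathbb F$ of degree less than $r$ such that, for every vertex $t$, fewer than $r$ indices $i\in[q]$ satisfy $(i,f(i))\in O(t)$.*

*Proof.* As $t$ moves around $\mathbb Z_n$, the set $O(t)$ changes only when $t$ enters or leaves an interval of an exit. Hence it takes at most $2kN\Delta$ values. Each gate uses at most one exit for $t$, so $|O(t)|\le Nw$. A polynomial of degree less than $r$ is determined by its values at $r$ points. Therefore at most $2kN\Delta(Nw)^r$ of the $|\mathbb F|^r$ polynomials violate the conclusion. ∎

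## 4 Proof of Theorem 1

We construct a graph of diameter at most $h+2$ on which every $k$-IRS has dilation at least $2h-2$. The notation $O_h(\cdot)$ hides factors that depend only on $h$.

### 4.1 Construction of the Hard Instance

Set
$$m=2+\lceil\log h\rceil,\qquad q=20m,\qquad \lambda(b)=h+\min\{b,h-b\}.$$
Let $p,P>q$ be primes, to be chosen in Section 4.3. A *cluster* is a polynomial over $\mathbb F_p$ of degree less than $2m$. A *name* is a polynomial over $\mathbb F_P$ of degree less than $18m$.

**Entries.** There are two kinds of entries.

- A *source entry* $(i,a,K)$ has an index $i\in[q]$, a height $a\in[h]$, and a *key* $K\subseteq\mathbb F_p$ with $|K|\le m$.
- A *cluster entry* $(c,b,T)$ has a cluster $c$, a height $b\in[h]$, and a table
$$T:[q]\times(\mathbb F_P\cup\{\bot\})\to\{0,\dots,\lambda(b)\}.$$

A cluster entry is *deep* if $b>h/2$. Its *stamps* are the pairs $(i,\nu)$ with $T(i,\nu)<\lambda(b)$. Such a stamp has *clock* $T(i,\nu)$ and *margin* $\lambda(b)-T(i,\nu)$. It is *blank* if $\nu=\bot$.

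For $e=(c,b,T)$, define $e^\bot=(c,b,T^\bot)$ by
$$T^\bot(i,\bot)=\min_{\nu\in\mathbb F_P\cup\{\bot\}}T(i,\nu),\qquad T^\bot(i,\nu)=\lambda(b)\ \text{ for }\nu\in\mathbb F_P .$$

**States.** A *state* is a finite, possibly empty, multiset of entries with the following properties.

- **(S1)** The heights form a thin multiset and sum to at most $h$.
- **(S2)** In each cluster entry, the numbers $h-T(i,\nu)$, taken over its stamps, form a thin multiset. Moreover, for every real $\theta\in[1/2,h]$, at most $4H(\theta)$ of its stamps have margin larger than $\theta$.
- **(S3)** At most two cluster entries are deep or have a non-blank stamp.
- **(S4)** If the state contains a source entry $(i,a,K)$ and a cluster entry $(c,b,T)$ with $a>b$, then $c(i)\in K$ or $T(i,\bot)\le h-a$.

Since $H(1/2)\le m$, a state has at most $m$ entries, and each entry has at most $4m$ stamps. At most one entry has height above $h/2$. A state is *deep* if it has a deep cluster entry.

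Every sub-multiset of a state is a state. Replacing a cluster entry $e$ by $e^\bot$ also gives a state: the clocks of $e^\bot$ form a sub-multiset of those of $e$, and $T^\bot(i,\bot)\le T(i,\bot)$. We write $z^\bot$ for the result of making this replacement for all cluster entries of $z$.

**Vertices.** The graph $G$ has

- one vertex for each non-deep state; and
- one vertex $(z,f)$ for each deep state $z$ and each name $f$ such that every stamp of the deep entry of $z$ has the form $(i,f(i))$.

To adjust the number of vertices, we also allow any number of extra vertices carrying the empty state.

**Edges.** Two source entries are *close* if they have the same index and key, and their heights differ by at most 1. Two cluster entries are *close* if they have the same cluster, their heights differ by at most 1, and their tables differ by at most 1 at every argument. Two states are *close* if every entry of height at least 2 in either state is close to some entry of the other.

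There are three types of edges.

- *Ordinary edges.* Two distinct vertices with close states are adjacent, provided that they have the same name if both are deep.
- *Source exits.* Each state $\{(i,a,\emptyset)\}$ is a *source gate*. It has an exit to every state $\{(i,a,K)\}$ with $K\neq\emptyset$. This exit opens $\{i\}\times K$.
- *Middle exits.* A *middle gate* is a non-deep state $g=g^\bot$ with at most two entries, at least one of which is a cluster entry. It has an exit to every state $z\ne g$ with $z^\bot=g$. This exit opens all non-blank stamps of the entries of $z$.

Parallel edges are merged. Both endpoints of every exit are non-deep.

The routes of interest start at the *sources* $s_i=\{(i,h,\emptyset)\}$. They end at the *destinations* $t_{c,f}=(\{(c,h,T)\},f)$, where $T$ is identically $\lambda(h)=h$. This table has no stamps, so $t_{c,f}$ is a vertex for every cluster $c$ and every name $f$.

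### 4.2 Bounding the Diameter

For a state $z$ and an integer $\tau\ge0$, the *decay* $z\ominus\tau$ is obtained as follows. Lower all heights by $\tau$, and delete the entries whose height is no longer positive. In each surviving cluster entry, of original height $b$, replace $T$ by $\min\{T+\tau,\lambda(b-\tau)\}$.

**Lemma 5.** *Each $z\ominus\tau$ is a state, and it is close to $z\ominus(\tau+1)$. Decay creates no new stamps.*

*Proof.* The function $\lambda$ is 1-Lipschitz. This gives closeness. It also gives $\lambda(b-\tau)\le\lambda(b)+\tau$, so no stamp is created and no margin increases. Properties (S1)–(S3) follow. For (S4), differences of heights are unchanged, $h-a$ increases by $\tau$, and $T(i,\bot)$ increases by at most $\tau$. ∎

**Lemma 6.** *The graph $G$ is connected and has diameter at most $h+2$.*

*Proof.* Take two vertices, with states $x$ and $y$. If both states are empty, the vertices are adjacent. Otherwise, assume by symmetry that an entry $e$ of $x$ has the largest height among all entries of $x$ and $y$. Write this height as $h-u$, and let $x'=x\setminus\{e\}$. Entries of $x'$ have height at most $u$, and entries of $y$ have height at most $h-u$. Hence
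$$x'\ominus\tau=\emptyset\ \text{ for }\tau\ge u,\qquad y\ominus(h-\tau)=\emptyset\ \text{ for }\tau\le u. \tag{1}$$

We describe a walk by its states, omitting any step that stays at the same vertex. Whenever the deep entry of a state comes from a decay of $y$, we use the name of the vertex carrying $y$. This is allowed because decay creates no stamps.

**Case 1: $u\ge h/2$.** Both states decay to the empty state within $h/2$ steps. This gives a walk of length at most $h$.

**Case 2: $u<h/2$ and $e=(i,h-u,K)$ is a source entry.** Let $x$ decay for $u$ steps, reaching $\{(i,h-2u,K)\}$. Using at most two source exits, replace $K$ by
$$K'=\{c(i): c\text{ is the cluster of an entry of }y\}.$$
Then, for $\tau=u,\dots,h$, follow
$$\{(i,h-u-\tau,K')\}\cup\big(y\ominus(h-\tau)\big),$$
omitting the first entry once its height is not positive. By (1), this sequence starts at the current state. It ends at $y$, and consecutive terms are close.

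Each term is a state. Its two parts have total heights at most $h-\tau$ and $\tau$, and Lemma 3 gives thinness. Properties (S2) and (S3) follow from Lemma 5. Property (S4) follows from Lemma 5 and the choice of $K'$. The walk has length at most $h+2$.

**Case 3: $u<h/2$ and $e=(c,h-u,T)$ is a cluster entry.** Let $f$ be the name of the vertex carrying $x$. We hold $e$ at its height for $u$ steps, so that its old stamps can expire, and then lower it. Along the way we give it a stamp for each source entry of $y$.

Formally, for $0\le\tau<h$, let $e_\tau=(c,b_\tau,T_\tau)$, where $b_\tau=\min\{h-u,h-\tau\}$ and $T_\tau(i,\nu)$ is the minimum of

- $\lambda(b_\tau)$;
- $T(i,\nu)+\tau$; and
- if $\nu=f(i)$, the numbers $2h-a-\tau$ over all source entries $(i,a,K)$ of $y$.

Since $2h-a\ge h+u=\lambda(b_0)$, we have $e_0=e$. Consecutive entries $e_\tau$ are close, and so are consecutive entries $e_\tau^\bot$.

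A stamp of $e_\tau$ is *old* if its clock is $T(i,\nu)+\tau$. In that case $(i,\nu)$ is a stamp of $e$, because $\lambda(b_\tau)\le\lambda(b_0)+\tau$. Otherwise the stamp is *new*. Distinct new stamps come from distinct source entries of $y$. All stamps of either kind have the form $(i,f(i))$.

**Claim 7.** *Each $e_\tau$ satisfies (S2).*

*Proof.* The value $h-T_\tau(i,\nu)$ equals $(h-T(i,\nu))-\tau$ for an old stamp, and $a-(h-\tau)$ for a new one. These values form a thin multiset by Lemma 3. It remains to count the margins larger than a given $\theta\in[1/2,h]$.

First let $\tau\ge u$, so that $\lambda(b_\tau)=h+\min\{\tau,h-\tau\}$. An old stamp has margin at most $h-T(i,\nu)$, and a new stamp has margin at most $a$. Both families of numbers are thin, so the count is at most $2H(\theta)$.

Now let $\tau<u$, so that $\lambda(b_\tau)=h+u$. Old margins have decreased by exactly $\tau$. A new stamp has margin $a+u+\tau-h\le\tau$. If $\theta\ge\tau$, only old stamps count, and the bound follows from (S2) for $e$.

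If $\theta<\tau$, then at most $4H(\theta+\tau)$ old stamps count. A new stamp counts only if $a>\theta+h/2-\tau$. So it suffices to show that
$$4H(\theta+\tau)+H(\theta+h/2-\tau)\le4H(\theta),$$
which is equivalent to
$$\frac{2h}{\theta+h/2-\tau}\le\Big(1+\frac\tau\theta\Big)^4 .$$
The right side is at least $8(1+\tau/\theta)$, since $\tau>\theta$. If $\tau\le h/4$, the left side is at most $8$. If $h/4<\tau<h/2$, it is at most $2h/\theta\le 8\tau/\theta$. ∎

We continue with Case 3. Define
$$z_\tau=\{e_\tau\}\cup(x'\ominus\tau)\cup\big(y\ominus(h-\tau)\big)\qquad(0\le\tau\le h/2),$$
$$z'_\tau=\{e_\tau^\bot\}\cup\big(y\ominus(h-\tau)\big)\qquad(h/2\le\tau<h),$$
and $z'_h=y$. Note that $z_0=x$. We check that all of these are states.

- **(S1)** For $\tau\le u$, the heights are obtained by deleting or decreasing heights of $x$, by (1). For $\tau\ge u$, they consist of $h-\tau$ and the heights of $y\ominus(h-\tau)$, which sum to at most $\tau$. Thinness follows from Lemma 3 with $A=\{h\}$.
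- **(S2)** This follows from Claim 7 and Lemma 5.
- **(S3)** For $\tau\le u$, every entry counted by (S3) comes from one counted in $x$, since $e$ is deep. For $u\le\tau\le h/2$, the multiset $z_\tau$ has at most two entries, because $y$ has at most one entry of height above $h/2$. In $z'_\tau$, the entry $e^\bot_\tau$ is not counted.
- **(S4)** By (1) and Lemma 5, only pairs involving $e_\tau$ or $e_\tau^\bot$ need checking. In $z_\tau$, no entry is higher than $e_\tau$, as $b_\tau\ge h/2$. In $z'_\tau$, a surviving source entry $(i,a,K)$ of $y$ has height $a'=a-h+\tau$, and $T^\bot_\tau(i,\bot)\le 2h-a-\tau=h-a'$.

The states $z_0,\dots,z_{h/2}$ form a walk along ordinary edges, where we use the name $f$ for $\tau<h/2$. The states $z'_{h/2},\dots,z'_h$ also form a walk along ordinary edges. Finally, $z_{h/2}$ and $z'_{h/2}$ are non-deep, have at most two entries, and satisfy $(z_{h/2})^\bot=(z'_{h/2})^\bot$. This common state is a middle gate, and it joins the two walks in at most two steps. The total length is at most $h+2$. ∎

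### 4.3 Reduction to the Gate Lemma

We now choose the primes, using Bertrand's postulate.

The source gates form a $(qh,(2p)^m,m)$-gate system over $\mathbb F_p$. Put $Q=qhm$, and choose $p$ with
$$4Q^3k^{1/m}<p\le 8Q^3k^{1/m}.$$
Then $p^m>4^mQ^{3m}k$, and so
$$2k\cdot qh\cdot(2p)^m\,Q^{2m}<p^{2m}. \tag{2}$$

There are $O_h(k)$ possible source entries, and $O_h(k^2)$ cluster entries with only blank stamps. Hence the number $N$ of middle gates is $O_h(k^4)$. This number does not depend on $P$. Also $N\ge p^{2m}>k$, since a single cluster entry of height 1 without stamps is a middle gate.

For a given height, at most $(4qhP)^{4m}$ tables have at most $4m$ stamps. The middle gates therefore form an $(N,(4qhP)^{8m},8m)$-gate system over $\mathbb F_P$. Choose $P$ with
$$4qh(8mN)^2<P\le 8qh(8mN)^2 .$$
Then $P^{10m}>(4qh)^{8m}(8mN)^{20m}$ and $(8mN)^{2m}\ge 2kN$, and so
$$2kN(4qhP)^{8m}(8mN)^{18m}<P^{18m}. \tag{3}$$

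A state has at most $m$ entries, of which at most two have non-blank stamps. So there are $O_h(k^{2m}P^{8m})$ states. There are $P^{18m}$ names, and $P=O_h(k^8)$. Before adding extra copies of the empty state, we thus have
$$|V(G)|=O_h(k^{2m}P^{26m})=O_h(k^{210m}). \tag{4}$$

Let $G^+$ be $G$ with a pendant path, possibly of length zero, attached at one vertex. Fix any $k$-IRS on $G^+$. A packet that revisits a vertex loops forever, so all routes are simple paths. In particular, routes between vertices of $G$ stay in $G$.

Let $O_1(t)$ and $O_2(t)$ be the sets of pairs opened for $t$ by the source gates and by the middle gates, respectively. The next lemma shows that a packet failed by both gate systems takes a long route.

**Lemma 8.** *Let $t=t_{c,f}$, and suppose that $(i,c(i))\notin O_1(t)$ and $(i,f(i))\notin O_2(t)$. Then the route from $s_i$ to $t$ has length at least $2h-2$.*

*Proof.* Let the route be $v_0=s_i,v_1,\dots,v_\ell=t$, and assume that $\ell\le 2h-3$. An edge that is both ordinary and an exit is treated as ordinary. Whenever the route leaves a gate along one of its exits, the pairs opened by that exit belong to $O_1(t)$ or $O_2(t)$, according to the type of the gate.

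*Step 1: follow the cluster backwards.* Start with the unique entry of $v_\ell$. Given a cluster entry of $v_{\sigma+1}$ of height at least 2, choose a cluster entry of $v_\sigma$ as follows. On an ordinary edge, take a close entry. On a middle exit, take the entry that corresponds to it under $z\mapsto z^\bot$. The edge cannot be a source exit, whose endpoints have no cluster entries.

Since $v_0$ has no cluster entry, this process stops at some time $\sigma_0$ with an entry of height 1. We obtain entries $(c,b_\sigma,T_\sigma)$ of $v_\sigma$ for $\sigma_0\le\sigma\le\ell$, whose consecutive heights differ by at most 1. As $b_{\sigma_0}=1$ and $b_\ell=h$,
$$\sigma_0\le\ell-(h-1)\le h-2 .$$

*Step 2: follow the source forwards.* We claim that for each $\sigma\le\sigma_0$, the vertex $v_\sigma$ has a source entry $(i,a,K)$ with $a\ge h-\sigma$ and $c(i)\notin K$. This holds at $v_0$.

For the induction step, note that the height is at least 2. An ordinary edge therefore leads to a close entry, which has the same key. A middle exit leaves the entry unchanged. A source exit preserves its height, and either empties its key or gives it a key $K$ with $\{i\}\times K\subseteq O_1(t)$. This proves the claim.

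At time $\sigma_0$, this entry has height $a\ge h-\sigma_0\ge2>b_{\sigma_0}$. By (S4),
$$T_{\sigma_0}(i,\bot)\le h-a\le\sigma_0 .$$

*Step 3: follow the stamp forwards.* We claim that for each $\sigma_0\le\sigma\le\ell$,
$$T_\sigma(i,\nu)\le\sigma\quad\text{for some }\nu\in\mathbb F_P\cup\{\bot\}\text{ with }\nu\ne f(i). \tag{5}$$
Step 2 gives this at $\sigma_0$. Suppose that it holds at $\sigma<\ell$ with value $\nu$, and consider the next edge.

- On an ordinary edge, $T_{\sigma+1}(i,\nu)\le T_\sigma(i,\nu)+1$.
- On a middle exit traversed towards its gate, $T_{\sigma+1}(i,\bot)\le T_\sigma(i,\nu)$.
- On a middle exit traversed away from its gate, $T_\sigma=T_{\sigma+1}^\bot$. Hence $\min_{\nu'}T_{\sigma+1}(i,\nu')\le T_\sigma(i,\nu)\le\sigma$. If $\bot$ attains this minimum, we are done. Otherwise it is attained at a non-blank stamp $(i,\nu')$. The exit opens this stamp, so $(i,\nu')\in O_2(t)$ and $\nu'\ne f(i)$.

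This proves (5).

*Step 4: the last passage above height $h/2$.* Let $\sigma_1$ be the first time such that $b_\sigma>h/2$ for all $\sigma\ge\sigma_1$. Then $b_{\sigma_1}=h/2+1$. The vertices $v_{\sigma_1},\dots,v_\ell$ are deep, so they are joined by ordinary edges and all have the name $f$. Moreover,
$$\sigma_1\le\ell-(h/2-1)\le 3h/2-2<3h/2-1=\lambda(b_{\sigma_1}).$$
By (5), the deep entry of $v_{\sigma_1}$ has a stamp $(i,\nu)$ with $\nu\ne f(i)$. This contradicts the definition of the vertices with name $f$. ∎

*Proof of Theorem 1.* Let $h$ be the largest even integer with $h\le D-2$, so that $h\ge4$ and $h\ge D-3$. For $D\ge6$ we have $210m\le 210(3+\log D)\le500\log D$.

By Lemma 6, $G$ has diameter $D'\le D$, and extra copies of the empty state do not change it. Form $G^+$ by attaching a path of length $D-D'$ at one end of a diametral pair. Then $G^+$ has diameter exactly $D$. By (4), if $C_D$ is large enough, we can choose the number of extra copies so that $G^+$ has exactly $n$ vertices.

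Fix a $k$-IRS on $G^+$. By (2) and Lemma 4, there is a cluster $c$ such that, for every $t$, fewer than $2m$ indices $i$ satisfy $(i,c(i))\in O_1(t)$. By (3) and Lemma 4, there is a name $f$ such that, for every $t$, fewer than $18m$ indices $i$ satisfy $(i,f(i))\in O_2(t)$.

Take $t=t_{c,f}$. Since $q=20m$, some $i\in[q]$ satisfies neither condition. By Lemma 8, the route from $s_i$ to $t$ has length at least $2h-2\ge2D-8$. ∎

## 5 The Number of Intervals for Dilation $(2-\varepsilon)D$

*Proof of Theorem 2.* For the lower bound, let $D=\lceil9/\varepsilon\rceil$. Then $\lceil(2-\varepsilon)D\rceil\le2D-9$ and $\log D\le5\log(1/\varepsilon)$. Theorem 1 rules out every $k$ with $C_Dk^{500\log D}\le n$. For large $n$, this gives
$$\kappa(n,\varepsilon)\ge(n/C_D)^{1/(2500\log(1/\varepsilon))}\ge n^{1/(3000\log(1/\varepsilon))}.$$

For the upper bound, apply Proposition 9 from Appendix A with $j=\lfloor\log(1/\varepsilon)\rfloor$. The dilation is at most $2D-\lfloor\varepsilon D\rfloor=\lceil(2-\varepsilon)D\rceil$. Since $j+1>\log(1/\varepsilon)$, the number of intervals is at most $n^{1/\log(1/\varepsilon)}$ for large $n$. ∎

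## Appendix A: A Scheme with Dilation Below $2D$

For completeness, we prove the upper bound used above. Routing through a small dominating set is the method of [KRŠ00, TL04]. The radius $(1-2^{-j})D$ corresponds to the trade-off of Cairo, Grossi, and Rizzi [CGR16] for approximating the diameter and radius.

**Proposition 9.** *For every integer $j\ge1$, every connected graph with $n\ge2$ vertices and diameter $D$ has an $O(n^{1/(j+1)}\log n)$-IRS of dilation at most $2D-\lfloor D/2^j\rfloor$.*

*Proof.* Put $M=n^{1/(j+1)}$, $\delta=\lfloor D/2^j\rfloor$, and $r_l=(2^l-1)\delta$ for $0\le l\le j$. Let $B(v,r)$ be the ball of radius $r$ around $v$, and let $\beta_l=\min_v|B(v,r_l)|$, so that $\beta_0=1$.

We first find a set $Z$ of $O(M\log n)$ vertices such that every vertex is within distance $D-\delta$ of $Z$. We use the standard fact that a random sample of this size hits, with positive probability, any $n$ given subsets that each occupy at least a $1/M$ fraction of the ground set.

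**Case 1: $\beta_j\ge M^j=n/M$.** Choose $Z$ to hit all balls of radius $r_j\le D-\delta$.

**Case 2: $\beta_j<M^j$.** Then $\beta_{l+1}<M\beta_l$ for some $l<j$. Let $w$ attain $\beta_{l+1}$. For $v\in B(w,r_l+\delta)$, the ball $B(v,r_l)$ lies in $B(w,r_{l+1})$ and occupies at least a $1/M$ fraction of it. Choose $Z$ to hit all these balls. As $r_l+\delta\le D$, every vertex is within distance $D-r_l-\delta$ of $B(w,r_l+\delta)$, and hence within distance $D-\delta$ of $Z$.

Now take a breadth-first search forest rooted at $Z$, with trees $F_z$ for $z\in Z$. Number each tree by a block of consecutive integers in depth-first order. A packet for $t\in F_z$ follows a fixed shortest-path tree of the whole graph towards $z$ until it meets $F_z$. It then follows the path in $F_z$ to $t$.

From a source $s$, this route has length at most $\operatorname{dist}(s,z)+\operatorname{dist}(z,t)\le2D-\delta$. Each set $I(v,e)$ consists of whole blocks and at most two intervals inside the block of $v$. So $|Z|+1$ intervals suffice. ∎

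## References

[CGR16] M. Cairo, R. Grossi, and R. Rizzi. New bounds for approximating extremal distances in undirected graphs. *SODA*, 2016.

[DLV21] M. Dalirrooyfard, R. Li, and V. Vassilevska Williams. Hardness of approximate diameter: now for undirected graphs. *FOCS*, 2021.

[EGP03] T. Eilam, C. Gavoille, and D. Peleg. Compact routing schemes with low stretch factor. *Journal of Algorithms* 46, 2003.

[Gav00a] C. Gavoille. A survey on interval routing. *Theoretical Computer Science* 245, 2000.

[Gav00b] C. Gavoille. On the dilation of interval routing. *The Computer Journal* 43, 2000. Preliminary version in *MFCS*, 1997.

[GG98] C. Gavoille and E. Guévremont. Worst case bounds for shortest path interval routing. *Journal of Algorithms* 27, 1998.

[KRŠ00] R. Královič, P. Ružička, and D. Štefankovič. The complexity of shortest path and dilation bounded interval routing. *Theoretical Computer Science* 234, 2000.

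[Li21] R. Li. Settling SETH vs. approximate sparse directed unweighted diameter (up to (NU)NSETH). *STOC*, 2021.

[Ruž88] P. Ružička. On efficiency of interval routing algorithms. *MFCS*, 1988.

[SK85] N. Santoro and R. Khatib. Labelling and implicit routing in networks. *The Computer Journal* 28, 1985.

[TL95] S. S. H. Tse and F. C. M. Lau. Lower bounds for multi-label interval routing. *SIROCCO*, 1995.

[TL97] S. S. H. Tse and F. C. M. Lau. An optimal lower bound for interval routing in general networks. *SIROCCO*, 1997.

[TL04] S. S. H. Tse and F. C. M. Lau. New bounds for multi-label interval routing. *Theoretical Computer Science* 310, 2004.

[vLT87] J. van Leeuwen and R. B. Tan. Interval routing. *The Computer Journal* 30, 1987.
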